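\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\rs}{\sqrt{-7}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A Lebesgue--Nagell equation]{A Lebesgue--Nagell equation without linear forms in logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Koutsianas's theorem on the equation
$$
x^2+7^{2k+1}=y^n,
$$
and correct two slips in its statement. The proof needs no linear forms in logarithms and no Thue, Thue--Mahler or $S$-unit solver. Apart from a few entries quoted from standard tables, every calculation can be checked by hand.
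\end{abstract}

\maketitle

\section{Introduction}

The study of the equation $x^2+D=y^n$ goes back to Lebesgue, who settled $D=1$ in 1850. Cohn \cite{Cohn} treated most values $D\leq100$, and Bugeaud--Mignotte--Siksek \cite{BMS} completed this range. The value $D=7$ is among the hardest, because $2$ splits in $\QQ(\rs)$ and $y$ can be even.

For $D=7^{2k+1}$, Koutsianas \cite{Kou} found the solutions with $n\leq5$ and excluded several congruence classes of prime exponents. Later Bennett--Siksek \cite{BSik} found the solutions with $7\nmid x$ for every $n$. Their stronger theorem, which we neither use nor reprove, rests on complex and $p$-adic linear forms in logarithms, a Thue--Mahler solver and a large sieve.

Our aim is a simpler proof of the main theorem of \cite{Kou}. As there, a solution is \textit{non-trivial} when $x\neq0$.

\begin{theorem}\label{thm:main}
Consider a non-trivial solution of
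\begin{equation}\label{eq:main}
x^2+7^{2k+1}=y^n,\qquad x,y,k,n\in\ZZ,\quad n\geq3,\quad k\geq0,
\end{equation}
and put $k_0=k-\ord_7(x)$. Assume one of the following:
\begin{itemize}
\item $n=3,4,5$;
\item $n$ has a prime factor $p\equiv13,17,19,23\pmod{24}$, and $k_0\not\equiv1\pmod3$;
\item $n$ has a prime factor $p\equiv5,7,13,23\pmod{24}$, and $k_0\equiv1\pmod3$.
\end{itemize}
Then, for some $\lambda\geq0$, the triple $(|x|,|y|,k)$ is one of the following solutions:
\begin{align*}
n=3:\quad&(7^{3\lambda},\,2\cdot7^{2\lambda},\,3\lambda),\quad(181\cdot7^{3\lambda},\,32\cdot7^{2\lambda},\,3\lambda),\\
&(13\cdot7^{3\lambda},\,8\cdot7^{2\lambda},\,3\lambda+1),\quad(7^{3\lambda+2},\,2\cdot7^{2\lambda+1},\,3\lambda+1),\\
&(3\cdot7^{3\lambda+2},\,4\cdot7^{2\lambda+1},\,3\lambda+1),\quad(39\cdot7^{3\lambda+2},\,22\cdot7^{2\lambda+1},\,3\lambda+1),\\
n=4:\quad&(3\cdot7^{2\lambda},\,2\cdot7^{\lambda},\,2\lambda),\\
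n=5:\quad&(5\cdot7^{5\lambda},\,2\cdot7^{2\lambda},\,5\lambda),\quad(181\cdot7^{5\lambda},\,8\cdot7^{2\lambda},\,5\lambda).
\end{align*}
\end{theorem}

In particular, \eqref{eq:main} has no non-trivial solution, for any $k$, if $n$ has a prime factor $p\equiv13,23\pmod{24}$.

This is Theorem 1.1 of the arXiv version of \cite{Kou}, with two corrections. First, the family coming from $181^2+7=32^3$ is missing there. Second, the congruences are printed there with $k$ in place of $k_0$. The two agree when $7\nmid x$, and the proof in \cite{Kou} applies the congruences only after the common power of $7$ has been removed, that is, to $k_0$. With $k$ itself the statement is false: $(11\cdot7^7)^2+7^{15}=98^7$ has $n=k=7$.

The proof in \cite{Kou} solves Thue, Thue--Mahler and $S$-unit equations by computer, and so depends on Baker's theory. It also uses Mazur's isogeny theorem, an analysis of $X_0(13)$, the Darmon--Merel theorem, the Poonen--Schaefer--Stoll solution of $x^2+y^3=z^7$, and a computer sieve over pairs of newforms. None of these is needed here.

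For large $n$ we keep two of the three Frey curves of \cite{Kou}, and its central idea of comparing symplectic types at $2$ and $3$. We read off irreducibility at the prime $3$, so that $y=2$, $n=7$ and $n=13$ are no longer special cases. The newform is identified from $a_2$, $a_5$ and inertia, and one change of variables gives the symplectic type at $3$. The third Frey curve is replaced by quadratic reciprocity. For $n=3$ we use an elementary form of quadratic Chabauty in rank one \cite{Kim,BBM}, and for $n=5$ we use elliptic curve Chabauty \cite{Bruin}. These methods are known. What helps here is that they decide the question at precision $p^2$ or $p$, for all $k$ at once.

Section \ref{sec:modular} states what we need from the modular method, and Section \ref{sec:prelim} reduces \eqref{eq:main} to two primitive equations. Section \ref{sec:small} deals with $n=3,4,5$. Sections \ref{sec:a} and \ref{sec:b} treat the remaining exponents for the two equations and finish the proof. The only data taken from tables are Propositions \ref{prop:tables} and \ref{prop:MW}.

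\section{Modular method}\label{sec:modular}

Let $n\geq7$ be prime, and let $E/\QQ$ be an elliptic curve of conductor $N_E$ and minimal discriminant $\Delta_E$. Newforms have weight $2$, and trivial character unless we say otherwise. We write $G_K$ for the absolute Galois group of $K$. Modularity and Ribet's level lowering give the following; see \cite[Chapter 15]{Cohen}.

\begin{proposition}\label{prop:ribet}
Suppose $E[n]$ is irreducible. Let $N$ be $N_E$ divided by the product of the primes $\ell\parallel N_E$ with $n\mid\ord_\ell\Delta_E$. Then $E[n]$ arises from a newform $f$ of level $N$ modulo a prime $\fn\mid n$. In particular, $a_\ell(E)\equiv a_\ell(f)\pmod\fn$ for $\ell\nmid nN_E$.
\end{proposition}

\begin{proposition}[{\cite[\S\S5.4, 5.6]{Serre}}]\label{prop:serre}
\leavevmode
\begin{enumerate}[(i)]
\item If $E$ is semistable and $E[n]$ is reducible, then $a_\ell(E)\equiv\ell+1\pmod n$ for $\ell\nmid nN_E$.
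\item If $E$ has potentially good reduction at $\ell\neq n$, then the image $J_\ell$ of inertia on $E[n]$ has order divisible by $12/\gcd(12,\ord_\ell\Delta_E)$. For $\ell\geq5$ it is cyclic of exactly this order. The group $J_3$ embeds in the non-abelian group $\ZZ/3\rtimes\ZZ/4$.
\end{enumerate}
\end{proposition}

An isomorphism $E[n]\to F[n]$ is \textit{symplectic} if it raises the Weil pairing to a power which is a square modulo $n$.

\begin{proposition}[{\cite[Proposition 2]{KO}}]\label{prop:KO}
Suppose $E,F/\QQ$ have multiplicative reduction at $\ell\neq n$, and $n\nmid\ord_\ell\Delta_E$. If there is a symplectic $G_\QQ$-isomorphism $E[n]\to F[n]$, then $\ord_\ell\Delta_E\cdot\ord_\ell\Delta_F$ is a non-zero square modulo $n$.
\end{proposition}

\begin{proposition}[\cite{LMFDB}]\label{prop:tables}
\leavevmode
\begin{enumerate}[(i)]
\item There is no newform of level $1,2,7$ or $18$. There is one of level $14$, with $a_3=-2$ and $a_5=0$. There are two of level $54$.
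\item Fix a cubic character of conductor $7$. There are four newforms of level $126$ with this character, two of which are quadratic twists of newforms of level $42$. There are ten of level $378$, and on them $|a_5|$ takes each of the values $0,\,2,\,3,\,\sqrt7-1,\,\sqrt7+1$ twice.
\end{enumerate}
\end{proposition}

The spaces in (ii) have labels \texttt{126.2.g} and \texttt{378.2.g}.

\section{Preliminaries}\label{sec:prelim}

We may assume $y>0$. A non-trivial solution of \eqref{eq:main} satisfies $n\ord_7y=\min(2\ord_7x,\,2k+1)$. Divide the equation by this power of $7$. If $k_0\geq0$ we obtain a solution of
\begin{equation}\label{eq:a}
x^2+7^m=y^n,\qquad 7\nmid x,\quad m\geq1\text{ odd},
\end{equation}
with $m=2k_0+1$. If $k_0<0$, then $n$ is odd and we obtain a solution of
\begin{equation}\label{eq:b}
7x^2+1=y^n,\qquad x\neq0.
\end{equation}

Put $\pi=(1+\rs)/2$. The ring $\ZZ[\pi]$ has unique factorization, its units are $\pm1$, and $2=\pi\bar\pi$. The next argument is classical; compare \cite{Lju,Cohn}.

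\begin{lemma}\label{lem:even}
If $n$ is an odd prime, then $y$ is even in \eqref{eq:a} and in \eqref{eq:b}.
\end{lemma}

\begin{proof}
Let $h=(n-1)/2$. Since $\binom n{2i}=\frac{nh}{i(2i-1)}\binom{n-2}{2i-2}$, for $\alpha\neq0$ divisible by $4$ and $\beta$ odd the first term dominates in the following sum:
\begin{equation}\label{eq:binom}
\ord_2\sum_{i=1}^h\binom n{2i}\alpha^i\beta^{h-i}=\ord_2(h\alpha).
\end{equation}
Suppose $y$ is odd. Then $x+7^{(m-1)/2}\rs$, respectively $1+x\rs$, is prime to its conjugate, so it equals $\gamma^n$ with $\gamma\in\ZZ[\pi]$. As $\gamma$ has odd norm, $\gamma=u+v\rs$ with integers $u,v$ of opposite parity. Put $\delta=-7v^2$.

In case \eqref{eq:b} we have $u\sum_{i=0}^h\binom n{2i}\delta^iu^{2h-2i}=1$. Hence $u=\pm1$ and $v$ is even and non-zero. Reducing modulo $4$ gives $u=1$. The terms with $i\geq1$ then sum to zero, contradicting \eqref{eq:binom}.

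In case \eqref{eq:a} we have $7\nmid u$ and $vw=7^{(m-1)/2}$, where $w=\sum_{i=0}^h\binom n{2i}u^{2i}\delta^{h-i}$. So $u$ is even, $\delta\equiv9\pmod{16}$ and $w\equiv1\pmod4$. If $n=7$, then $w\equiv7\pmod{49}$, so $w=7$, which is impossible. If $n\neq7$, then $7\nmid w$, so $w=1$. Now \eqref{eq:binom} gives $\ord_2(hu^2)=\ord_2(1-\delta^h)=\ord_2(8h)$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:m}
In \eqref{eq:a} we have $m\equiv1,3\pmod6$ if $n=3$, and $m\equiv1,2,4\pmod5$ if $n=5$.
\end{lemma}

\begin{proof}
The elements $(x\pm(\rs)^m)/2$ of $\ZZ[\pi]$ are coprime and have product $y^n/4$. So one of them is $\pi^{n-2}\gamma^n$ with $\gamma\in\ZZ[\pi]$, and
$$
\pi^{n-2}\gamma^n-\bar\pi^{n-2}\bar\gamma^n=\pm(\rs)^m.
$$
For $n=3$ and $\gamma=u-v\bar\pi$ this reads $u^3-6uv^2+2v^3=\pm7^{(m-1)/2}$. The left side is never $\pm4$ modulo $9$, so $m\not\equiv5\pmod6$. For $n=5$, reduce modulo the prime above $11$ at which $\rs\equiv2$. There $\pi^3\equiv2$, $\bar\pi^3\equiv4$, and the fifth powers are $0,\pm1$. So $2^m\equiv\pm2,\pm4,\pm6\pmod{11}$, which gives the claim.
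\end{proof}

\begin{lemma}\label{lem:pell}
Let $c\geq2$ be an integer and $\eta=\sqrt c+\sqrt{c-1}$. If $X,Z$ are positive integers with $cX^2-(c-1)Z^2=1$, then $X\sqrt c+Z\sqrt{c-1}=\eta^j$ with $j\geq1$ odd. Moreover, $X\equiv\pm j\pmod c$ and $Z\equiv j\pmod{c-1}$.
\end{lemma}

\begin{proof}
Multiplying by a power of $\eta^2$ gives an integral solution $\xi=X'\sqrt c+Z'\sqrt{c-1}$ with $\eta^{-1}<\xi\leq\eta$. Then $0<2X'\sqrt c=\xi+\xi^{-1}\leq2\sqrt c$, so $X'=1$ and $\xi=\eta$. The congruences follow from the binomial theorem.
\end{proof}

\section{Small exponents}\label{sec:small}

\begin{proposition}\label{prop:small}
The solutions of \eqref{eq:a} with $n=3,4,5$ are
\begin{align*}
(|x|,y,m,n)={}&(1,2,1,3),\ (181,32,1,3),\ (13,8,3,3),\\
&(3,2,1,4),\ (5,2,1,5),\ (181,8,1,5).
\end{align*}
The solutions of \eqref{eq:b} with $n=3$ are $(|x|,y)=(1,2),(3,4),(39,22)$.
\end{proposition}

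We prove this one exponent at a time. A power series over $\ZZ_p$ is \textit{restricted} if its coefficients tend to $0$.

\subsection{The case $n=4$}

The coprime numbers $y^2\pm x$ have product $7^m$, so $2y^2=7^m+1$. Thus $8X^2-7Z^2=1$, with $X=y/2$ and $Z=7^{(m-1)/2}$. Apply Lemma \ref{lem:pell}. If $m>1$, then $7\mid j$, so $Z$ is divisible by the coefficient of $\sqrt7$ in $\eta^7$. This coefficient is $27839=7\cdot41\cdot97$, a contradiction. Hence $m=1$ and $y=2$.

\subsection{The case $n=3$}

Let $\Gamma_7$ be the group of rational points of $Y^2=X^3-7$. Let $\Gamma_1$ be the group formed by $O$ and the points of $Y^2=X^3-1$ with $X\in\QQ$ and $Y\in\sqrt7\,\QQ$. It is isomorphic to the group of rational points of $Y^2=X^3-343$.

\begin{proposition}[\cite{LMFDB}]\label{prop:MW}
Both groups have rank one, and $\Gamma_7$ is generated by $P=(2,1)$.
\end{proposition}

Let $B=1$ or $7$. For $R\in\Gamma_B$ with $X(R)=r/s$ in lowest terms, put
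$$
d(R)=16^a\,27^{-b}\,s^6.
$$
Here $a=1$ if $r$ is odd, $b=1$ if $r\equiv s\pmod3$, and each is $0$ otherwise. For $B=7$ the equation forces $b=0$ and $7\nmid r$. There is a constant $c\neq0$ such that
\begin{equation}\label{eq:par}
d(R+S)\,d(R-S)=c\,d(R)^2d(S)^2\bigl(X(R)-X(S)\bigr)^{12}
\end{equation}
whenever $R,S,R\pm S\neq O$.

To see this, note that over $\overline\QQ_\ell$ the curve has a model of good reduction with abscissa $X_\ell=X/(-4B)^{1/3}$ if $\ell\neq3$, and $X_3=(X-B^{1/3})/\sqrt3$ if $\ell=3$. Put $d_\ell=\max(1,|X_\ell|_\ell)$. The quasi-parallelogram law for local heights \cite[Chapter VI]{Sil} says that
$$
d_\ell(R+S)\,d_\ell(R-S)=d_\ell(R)^2d_\ell(S)^2\,|X_\ell(R)-X_\ell(S)|_\ell^{-2}.
$$
Since $\prod_\ell d_\ell^6$ is a constant multiple of $d$, the product formula gives \eqref{eq:par}.

\begin{lemma}\label{lem:twice}
Let $(B,p)=(7,5)$ or $(1,7)$. Let $\mathcal C\subset\Gamma_B$ be a fibre of reduction at $p$ which does not contain $O$. If $d^{p-1}$ is not constant modulo $p^2$ on $\mathcal C$, then $d$ takes no value more than twice on $\mathcal C$.
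\end{lemma}

\begin{proof}
We work over $\OO=\ZZ_5$ or $\ZZ_7[\sqrt7]$. The ramification index is less than $p-1$, so the kernel of reduction in $\Gamma_B$ is torsion-free. It is therefore generated by one point $S$, whose formal parameter $t$ has $\ord_pt\geq1/2$. Any finite subset of $\mathcal C$ lies in $\{R+lS:l\geq0\}$ for some $R\in\mathcal C$.

Put $\varphi(l)=\log_pd(R+lS)\in p\ZZ_p$ and $\nabla\varphi(l)=\varphi(l+1)-\varphi(l)$. By \eqref{eq:par},
$$
\nabla^2\varphi(l)=\text{constant}+12\log_p\Bigl(1-\frac{X(R+S+lS)}{X(S)}\Bigr).
$$
Now $1/X(S)\in t^2\OO$, and $R$ does not reduce to $O$. So the last term is a series $G\in t^2\OO[[T]]$ evaluated at the formal parameter of $lS$. If $\oplus$ is the formal group law, then $G\mapsto G(T\oplus t)-G(T)$ maps $t^j\OO[[T]]$ into $t^{j+1}\OO[[T]]$. Hence
$$
\ord_p\nabla^j\varphi(0)\geq j/2>1+\ord_p(j!)\qquad(j\geq3).
$$
Newton's formula $\varphi(l)=\sum_j\nabla^j\varphi(0)\binom lj$ now expresses $\varphi/p$ as a restricted series whose reduction has degree at most $2$. By hypothesis the reduction is not constant. Strassmann's theorem shows that $\varphi$ takes each value at most twice.
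\end{proof}

\noindent\textbf{Equation \eqref{eq:a} with $m\equiv1\pmod6$.} The point $Q=(y/7^{(m-1)/3},x/7^{(m-1)/2})$ lies in $\Gamma_7$. The point $P$ has order $7$ on the smooth part of the cuspidal reduction at $7$. It also has order $7$ modulo $13$, where the curve has seven points. So if $7$ divided the denominator of $X(Q)$, then $13$ would too. Hence $m=1$, and $d(Q)=1$ because $y$ is even.

Since $-2P=(32,181)\equiv P\pmod5$, the point $P$ has order $3$ modulo $5$. So one of $\pm Q$ lies in the fibre of $P$. This fibre contains $P$ and $-2P$, both with $d=1$. It also contains $4P$, with $X=262592/181^2$ and $d^4=181^{48}\equiv16\pmod{25}$. Lemma \ref{lem:twice} gives $y=2$ or $32$.

\medskip
\noindent\textbf{Equation \eqref{eq:a} with $3\mid m$.} Put $z=7^{m/3}$. Then $x^2=(y-z)(y^2+yz+z^2)$, and the gcd of the factors divides $3$. Modulo $7$, the number $y$ is a square and $3$ is not. So $y-z=u^2$ and $y^2+yz+z^2=v^2$, with $u,v>0$. The numbers $2v\pm(2y+z)$ have product $3z^2$ and are not both divisible by $7$. Their difference $4u^2+6z$ is thus $3z^2-1$ or $z^2-3$. The first is impossible modulo $3$. The second gives $(z-3)^2-4u^2=12$, so $z=7$ and $y=8$.

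\medskip
\noindent\textbf{Equation \eqref{eq:b}.} Here $(y-1)(y^2+y+1)=7x^2$ and $y\equiv1,2,4\pmod7$. If $3\mid y-1$, then $3\parallel y^2+y+1$; otherwise the factors are coprime. If $y\equiv2\pmod7$, then $y-1$ must be a square, so $3\nmid y-1$. If $y\equiv4\pmod7$, then $y-1$ is three times a square. If $y\equiv1\pmod7$, then $3\mid y-1$, since $y^2+y+1$ is prime to $7$ and is not a square.

As $y$ is even, the value of $d$ at $(y,x\sqrt7)$ therefore depends only on $y$ modulo $7$, that is, on the fibre. The table gives two solutions and one further point $R'$ in each fibre.
$$
\begin{array}{c|c|c|c}
\text{solutions}&d&R'&d(R')/d\pmod{49}\\ \hline
(2,\pm\sqrt7)&1&(109/9,\ 430\sqrt7/27)&16\cdot9^6\equiv37\\
(4,\pm3\sqrt7)&1/27&(127/100,\ 387\sqrt7/1000)&16\cdot100^6\equiv44\\
(22,\pm39\sqrt7)&1/27&(1,0)&16
\end{array}
$$
The sixth roots of unity modulo $49$ are $\pm1,\pm18,\pm19$. So Lemma \ref{lem:twice} applies to each fibre, and there are no other solutions.

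\subsection{The case $n=5$}

Let $M=\QQ(\theta)$ with $\theta^5=7$, and let $\zeta$ be a primitive fifth root of unity. For $\ell=2,5$ the number $7$ is a fifth power in $\ZZ_\ell$. So there are two primes $\fp_\ell,\fq_\ell$ above $\ell$, with completions $\QQ_\ell$ and $\QQ_\ell(\zeta)$. We have $\theta\equiv-1\pmod8$ at $\fp_2$, $\theta\equiv-\zeta\pmod8$ at $\fq_2$, and $\theta\equiv2\zeta\pmod5$ at $\fq_5$.

The discriminant of $M$ is $5^37^4$, so the Minkowski bound is less than $35$. Away from $5$, the primes below this bound are $\fp_2$, $\fq_2$, $(\theta)$, and one prime of each norm $3,13,17,19,23,29$. The elements
$$
\theta+1,\quad\theta-1,\quad\theta+2,\quad\theta^2-2,\quad3-2\theta,\quad\theta+8,\quad\theta+5
$$
have norms $2^3$, $2\cdot3$, $3\cdot13$, $17$, $19$, $3\cdot5^2\cdot19\cdot23$ and $2^2\cdot3^3\cdot29$. So the class number of $\OO_M[1/5]$ divides $3$. Let $H\subset M^*/M^{*2}$ consist of the classes with even valuation at every prime not above $5$. By the unit theorem, $\#H=2^5$.

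Suppose $5\nmid j$ and $\gcd(a,7b)=1$. Then $a-b\theta^j$ has at most one prime factor above each $\ell\neq5$, and this factor has degree one. So the element lies in $H$ if its norm is a square. This applies to $y-\theta^m$, of norm $x^2$, and to
$$
g_1=2-\theta,\qquad g_2=2+\theta^2,\qquad g_4=1+2\theta,
$$
of norms $25,81,225$. At $\fq_5$ the element $g_2$ is a unit, while
\begin{equation}\label{eq:at5}
g_1\equiv2(1-\zeta),\qquad g_4\equiv1-\zeta\pmod5.
\end{equation}

An element of $\QQ_2(\zeta)^*$ of even valuation has the form $\xi^2(1+2c)$ with $c$ integral. Sending it to $c\bmod2$ defines a homomorphism $\kappa:H\to\FF_{16}$. We have $\kappa(5)=0$, $\kappa(-1)=1$ and $\kappa(g_j)=\zeta^{-j}$. The last four values are linearly independent over $\FF_2$, so
$$
H=\langle5,-1,g_1,g_2,g_4\rangle,\qquad\ker\kappa=\langle5\rangle.
$$

By Lemma \ref{lem:m}, $m\equiv j\pmod5$ with $j\in\{1,2,4\}$. Now $\kappa(y-\theta^m)=(y/2)\zeta^{-j}$, and the norm of $5$ is not a square. So the class $\epsilon$ of $y-\theta^m$ is $1$ or $g_j$. If $\epsilon=g_4$, then \eqref{eq:at5} forces $y\equiv2^m\pmod5$. Then $(y-\theta^m)/g_4\equiv2^mm\equiv\pm2\pmod{\fq_5}$, which is not a square. Hence $\epsilon\in\{1,g_1,g_2\}$.

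\begin{lemma}\label{lem:rank}
For $\epsilon\in\{1,g_1,g_2\}$, the curve $C_\epsilon:V^2=\epsilon U(U^2-5U+5)$ has rank at most $2$ over $M$.
\end{lemma}

\begin{proof}
The $2$-isogenous curve is $C'_\epsilon:V^2=\epsilon U(U^2+10U+5)$. Let $I,I'\subset H$ be the images of $C_\epsilon(M)$ and $C'_\epsilon(M)$ under the descent maps $(U,V)\mapsto\epsilon U$, $(0,0)\mapsto5$. The rank $r$ satisfies $2^{r+2}=\#I\cdot\#I'$. We show that each factor is at most $4$.

On $C'_\epsilon$ we have $\kappa(\epsilon U)=\kappa((U+5)^2-20)$, which is $0$ unless $U\equiv1\pmod{\fq_2}$. So let $U=1+2c$ with $c$ integral at $\fq_2$; then $U^2+10U+5=4(c^2+6c+4)$. If $c\equiv0$, then $\kappa(\epsilon U)=\kappa(\epsilon)$. Otherwise $\kappa(\epsilon)+c=1/c$ in $\FF_{16}$. For $\epsilon=1$ this gives $c=1$. For $\epsilon=g_j$ it gives $(c\zeta^j)^2+c\zeta^j=\zeta^{2j}$, which is impossible because $\zeta^{2j}$ has trace $1$. Thus $\#\kappa(I')\leq2$ and $\#I'\leq4$.

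On $C_\epsilon$ we have $\epsilon U\geq0$ at the real place. At $\fp_2$, the odd part of $\epsilon U$ is $1$ modulo $4$. This is clear from the equation if $U$ has non-zero, hence even, valuation. If $U$ is a unit, then $\epsilon\equiv6U-5\pmod8$; since $g_1\equiv g_2\equiv3\pmod8$, this forces $\epsilon=1$ and $U\equiv1\pmod4$. Each $g_j$ is positive and is $3$ modulo $4$ at $\fp_2$. Therefore $I\subset\langle5,g_1g_2,g_1g_4\rangle$.

At $\fq_5$ the number $5$ is a square of valuation $4$. So if $U$ has odd valuation there, then $U^2-5U+5$ is a local square, and so is $\epsilon U$. By \eqref{eq:at5}, this shows that $g_1g_2\notin I$ for $\epsilon=1,g_2$, and that $g_1g_4\notin I$ for $\epsilon=g_1$. Hence $\#I\leq4$.
\end{proof}

Since $\epsilon$ is a square in $\QQ_7(\theta)$, we identify $C_\epsilon$ with $C_1$ over this field. For a point $R$, let $\Lambda(R)\in\QQ_7^4$ list the coefficients of $\theta,\theta^2,\theta^3,\theta^4$ in its $7$-adic logarithm $\int_O^RdU/V$ on $C_1$. The map $\Lambda$ is a homomorphism which kills $C_1(\QQ_7)$. By Lemma \ref{lem:rank}, $\Lambda(C_\epsilon(M))$ spans a $\QQ_7$-space $W$ with $\dim W\leq2$.

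Suppose $U(R)=U_0+h$, with $U_0\in\{1,4\}$ and $h\in\theta\ZZ_7[\theta]$. Then we may integrate from one of the rational points $(1,\pm1)$, $(4,\pm2)$ of $C_1$. So $\Lambda(R)$ is read from a series $\sum c_ih^i/i$ with $c_i\in\ZZ_7$. Modulo $7$ the terms with $i\geq5$ vanish, except that $h^7/7$ is congruent to an integer multiple of $\theta^2$. Thus $\Lambda(R)$ is integral, and \emph{its coordinates $1,3,4$ modulo $7$ depend only on the first four terms}.

Let $\Phi(X)=1+X+X^2+X^3+X^4$. For $U=4\Phi(X)/(1-X^2)^2$ one has
$$
U^2-5U+5=\frac{(1+6X+6X^2+6X^3+X^4)^2}{(1-X^2)^4},\qquad\frac{dU}V=\pm\frac{2\,dX}{\sqrt{\Phi(X)}}\quad\text{on }C_1.
$$
For $X\in\theta\ZZ_7[\theta]$, let $L(X)$ list the coefficients of $\theta,\dots,\theta^4$ in
$$
\int_0^X\frac{dT}{\sqrt{\Phi(T)}}=X-\frac{X^2}4-\frac{X^3}{24}-\frac{X^4}{64}-\cdots.
$$
It follows that $L(X)\in W$ whenever $X\in M$ and $\Phi(X)\in\epsilon M^{*2}$. This holds for $X=\theta^m/y$, because $y^4\Phi(X)(y-\theta^m)=x^2$. In the same way it holds for $X=\theta/8$, $\theta/2$, $-\theta^2/2$ when $\epsilon=1,g_1,g_2$ respectively.

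Write $\theta^m/y=\tau\theta^j$ with $\tau=7^{(m-j)/5}/y\in\ZZ_7$, and put $\mathbf v=L(\tau\theta^j)/\tau\in W$. If $j=2$ or $4$, then $7\mid\tau$ because $m$ is odd, and $\mathbf v$ reduces modulo $7$ to the $j$-th standard basis vector. If $j=1$, the coordinates of $\mathbf v$ are restricted series in $\tau$, and coefficientwise
\begin{equation}\label{eq:v}
(v_1,v_3,v_4)\equiv(1,\,2\tau^2,\,-\tau^3)\pmod7.
\end{equation}

\medskip
\noindent\textbf{Case $\epsilon=1$.} The point $(4,2)\in C_1(\QQ)$ has infinite order, since its double has $U=121/16$. It is killed by $\Lambda$, so $W$ is the line through $L(\theta/8)$. The first coordinate of $L(\theta/8)$ is a unit, so $j=1$. Then \eqref{eq:v} gives $\tau^2\equiv\tau^3\equiv1\pmod7$. The function $v_3/v_1\equiv2\tau^2$ is injective on $1+7\ZZ_7$ by Hensel's lemma. Hence $\tau=1/8$, that is, $m=1$ and $y=8$.

\medskip
\noindent\textbf{Case $\epsilon=g_1$.} Here $j=1$. Expanding shows that $C_\epsilon(M)$ contains the point $R$ with
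$$
U=29+19\theta+12\theta^2+8\theta^3+6\theta^4,\qquad V=228+154\theta+107\theta^2+71\theta^3+48\theta^4.
$$
We have $U=1+h$ with $h\equiv5\theta+5\theta^2+\theta^3+6\theta^4\pmod7$, and
$$
\int_0^h\frac{dT}{\sqrt{1-2T-2T^2+T^3}}=h+\frac{h^2}2+\frac{5h^3}6+\frac{5h^4}4+\cdots.
$$
So the coordinates $1,3,4$ of $\Lambda(R)$ are $\pm(5,3,6)$ modulo $7$. Those of $2L(\theta/2)$ are $(1,4,6)$. These triples are independent, so $W$ is killed by a linear form over $\ZZ_7$ which reduces to $2v_1+v_3-v_4$. By \eqref{eq:v}, $\tau$ is a zero of a restricted series which reduces to
$$
\tau^3+2\tau^2+2=(\tau-4)(\tau^2-\tau+3).
$$
The quadratic factor is irreducible over $\FF_7$. By Hensel's lemma the series has exactly one zero in $\ZZ_7$, which must be $1/2$. Hence $m=1$ and $y=2$.

\medskip
\noindent\textbf{Case $\epsilon=g_2$.} Here $j=2$, and $C_\epsilon(M)$ contains the point $R$ with
$$
20U=59-3\theta-9\theta^2-7\theta^3-\theta^4,\qquad40V=47+41\theta+23\theta^2-31\theta^3+7\theta^4.
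$$
As $U\equiv4+3\theta\pmod{\theta^2}$, the first coordinate of $\Lambda(R)$ is a unit. Also $L(-\theta^2/2)\equiv(0,3,0,3)$ and $\mathbf v\equiv(0,1,0,0)\pmod7$. These three vectors of $W$ are independent, a contradiction. This completes the proof of Proposition \ref{prop:small}.\qed

\section{Primitive solutions of $x^2+7^{2k+1}=y^n$}\label{sec:a}

\begin{theorem}\label{thm:a}
Suppose \eqref{eq:a} has a solution with $n\geq7$ prime. Then $(-2/n)=1$ if $3\mid m$, and $(-6/n)=1$ if $3\nmid m$.
\end{theorem}

Since $(-6/7)=1$, we may assume $n\neq7$ when $3\nmid m$. By Lemma \ref{lem:even}, $y$ is even. So $x^2\equiv9\pmod{16}$, and we choose the sign of $x$ so that $x\equiv3\pmod8$. Also $\gcd(y,15)=1$, because $-7$ is a non-residue modulo $3$ and $5$.

\subsection{Frey curve of signature $(n,n,2)$}

\begin{lemma}\label{lem:35}
We have $3\nmid x$ and $y^n\equiv-7^m\pmod5$.
\end{lemma}

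\begin{proof}
Consider the curve of Bennett--Skinner \cite{BSk},
$$
E_1:\ Y^2+XY=X^3-\frac{x+1}4X^2+\frac{y^n}{64}X.
$$
Its invariants $c_4=x^2-3y^n/4$ and $\Delta=-7^my^{2n}/2^{12}$ are coprime, so it is semistable. It has a rational point of order $2$, so $a_3(E_1)\in\{0,\pm2\}$. None of these is $4$ modulo $n$, so $E_1[n]$ is irreducible by Proposition \ref{prop:serre}. It therefore arises from a newform of level dividing $14$. Proposition \ref{prop:tables} and the Hasse bound give $a_3(E_1)=-2$ and $a_5(E_1)=0$. In characteristics $3$ and $5$ a curve is supersingular exactly when $c_4=0$. Thus $3\nmid c_4$ and $5\mid c_4$, which is the claim.
\end{proof}

\subsection{Frey curve of signature $(2,3,n)$}

We use a twist of the Darmon--Granville curve employed in \cite{Kou}:
\begin{equation}\label{eq:frey}
E:\ Y^2=X^3+3aX+2b,\qquad a=7^{m+2},\quad b=7^{m+3}x.
\end{equation}
This model has $\Delta=-1728\cdot7^{2m+6}y^n$, $c_4=-144a$, $c_6=-1728b$ and $j=1728\cdot7^m/y^n$. Its local behaviour is as follows.
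\begin{itemize}
\item At $2$ we have $\ord_2j<0$, and $-c_6$ is a square because $27b\equiv1\pmod8$. So the reduction is split multiplicative, and $\ord_2\Delta_E=n\ord_2y-6$.
\item At an odd prime $\ell\mid y$ the reduction is multiplicative, and $n\mid\ord_\ell\Delta_E$.
\item At $7$ the reduction is good if $3\mid m$. Otherwise it is potentially good, with $\#J_7=3$.
\item At $5$, Lemma \ref{lem:35} gives $j\equiv2$. This is the invariant of $Y^2=X^3+X+1$, which has nine points over $\FF_5$. So $a_5(E)=\pm3$.
\item At $3$ the reduction is potentially good and $\ord_3\Delta_E=3$. Replacing $X$ by $X+b$ gives
\begin{equation}\label{eq:at3}
Y^2=X^3+3bX^2+3uX+3w,
\end{equation}
with integers $u=a+b^2$ and $w=(b^3+3ab+2b)/3$. By Lemma \ref{lem:35}, $u\equiv2\pmod3$. Tate's algorithm gives type III and conductor exponent $e=2$ if $3\mid w$, and type II and $e=3$ otherwise.
\end{itemize}

Put $K=\QQ_3$ if $e=2$, and $K=\QQ_3(\sqrt{-1})$ if $e=3$. The next local argument is standard; compare \cite{FNS}.

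\begin{lemma}\label{lem:irr}
The $G_K$-module $E[n]$ is absolutely irreducible.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:serre}, $\#J_3$ is $4$ in the tame case $e=2$ and $12$ in the wild case $e=3$. This order is prime to $n$. So if $E[n]\otimes\overline\FF_n$ were reducible, then $J_3$ would act diagonally through $\chi$ and $\chi^{-1}$, for a character $\chi$ of $G_K$. For $e=3$ this is impossible because $J_3$ is not abelian. For $e=2$ it is impossible by local class field theory, because $\ZZ_3^*$ has no quotient of order $4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:a}}

By Proposition \ref{prop:ribet}, $E[n]$ arises from a newform $f$ of level $N=2\cdot3^e$ if $3\mid m$, and $N=2\cdot3^e\cdot7^2$ otherwise. There is no newform of level $18$. For each of the other three levels, let $F$ be the curve \eqref{eq:frey} formed with the following $(x_0,m_0)$ in place of $(x,m)$.
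$$
\begin{array}{c|c|c|c}
N&(x_0,m_0)&x_0^2+7^{m_0}&\ord_2\Delta_F\\ \hline
54&(-13,3)&2^9&3\\
882&(-181,1)&2^{15}&9\\
2646&(11,1)&2^7&1
\end{array}
$$
In each row $x_0\equiv3\pmod8$, and the conclusions of Lemma \ref{lem:35} hold with the power of $2$ in place of $y^n$. So the local description of $E$ and Lemma \ref{lem:irr} apply to $F$ too. Only the second row has $3\mid w$, so $F$ has conductor $N$.

\begin{lemma}
There is a $G_\QQ$-isomorphism $E[n]\simeq F[n]$.
\end{lemma}

\begin{proof}
We first narrow $f$ down to two forms. For $N=54$ there are only two. Otherwise, consider the $\fn$-adic representation of $f$ at $7$. It has conductor exponent $2$ and no inertia invariants, so it is tame. The eigenvalues of a generator of tame inertia have order dividing $7^2-1$, and they reduce to the primitive cube roots of unity. As $n\nmid48$, they are these cube roots. So, if $\psi$ is a cubic character of conductor $7$, the newform $f\otimes\psi$ has level $N/7$ and character $\psi^2$.

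We apply Proposition \ref{prop:tables}(ii). For $N=882$, the two twists of forms of level $42$ have reducible local representation at $3$, and Lemma \ref{lem:irr} excludes them. For $N=2646$, the coefficient $a_5(f)$ is real and $\fn$ divides
$$
a_5(f)^2-9\in\{-9,\ -5,\ 0,\ -1\pm2\sqrt7\}.
$$
Since $-1\pm2\sqrt7$ has norm $-27$, we get $|a_5(f)|=3$. In each case at most two forms remain.

The newforms of $F$ and of its twist by $-3$ both pass these tests. They have $a_2=1$ and $a_2=-1$ respectively, so $f$ is one of them. A Frobenius element at $2$ has trace $3$ on $E[n]$, and trace $3a_2(f)$ in the representation of $f$. Hence $a_2(f)=1$, and $f$ is the newform of $F$.
\end{proof}

The next lemma also follows from the general criteria of Freitas--Kraus \cite{FK}. It has a direct proof because $E$ and $F$ lie in the same family.

\begin{lemma}
Every $G_\QQ$-isomorphism $E[n]\to F[n]$ is symplectic.
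\end{lemma}

\begin{proof}
Write both curves in the form \eqref{eq:at3}, with coefficients $b,u,w$ and $b',u',w'$. Then $u\equiv u'\equiv2\pmod3$. We may also assume $w\equiv w'\pmod3$. This is automatic if $e=2$. If $e=3$, the substitution $(X,Y)\mapsto(-X,\sqrt{-1}\,Y)$ is defined over $K$ and changes the signs of $b'$ and $w'$.

Let $\rho\in\overline\QQ_3$ be a root of the cubic of $E$, so that $\ord_3\rho\geq1/3$. In both equations substitute
$$
X=3^{1/2}X'+\rho,\qquad Y=3^{3/4}Y',
$$
and divide by $3^{3/2}$. The two cubics differ by $3(b-b')X^2$ modulo $9$. As a polynomial in $X'$, their difference thus has valuation at least $5/3>3/2$. So both curves acquire the same good reduction $Y'^2=X'^3+2X'$.

Reduction is bijective on $n$-torsion and preserves the Weil pairing. We obtain an isomorphism $\phi:E[n]\to F[n]$ which preserves the pairing. For non-zero points, $\phi(Q)=Q'$ means that
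$$
\ord_3\bigl(X(Q)-X(Q')\bigr)>1/2\quad\text{and}\quad\ord_3\bigl(Y(Q)-Y(Q')\bigr)>3/4.
$$
This condition is $G_K$-invariant, so $\phi$ commutes with $G_K$. By Lemma \ref{lem:irr} and Schur's lemma, every $G_K$-isomorphism is a scalar multiple of $\phi$, and hence is symplectic.
\end{proof}

Proposition \ref{prop:KO} at $\ell=2$ now shows that $-6\ord_2\Delta_F$ is a square modulo $n$. This number is $-18$ if $3\mid m$, and $-54$ or $-6$ otherwise. Theorem \ref{thm:a} follows.\qed

\section{Primitive solutions of $7x^2+1=y^n$}\label{sec:b}

No Frey curve is needed for this equation. We use Pell equations and Jacobi symbols, in the manner of Terjanian, Rotkiewicz and Cao \cite{Ter,Rot,Cao}.

\begin{theorem}\label{thm:b}
Equation \eqref{eq:b} has no solution with $n\geq5$ prime.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:even}, $y$ is even. Put $u_j=(y^j-1)/(y-1)$, so that $(y-1)u_n=7x^2$. The gcd of $y-1$ and $u_n$ divides $n$. Since $n$ is prime to $6$ we have $y\equiv1\pmod7$, so $7\nmid u_n$ unless $n=7$. Hence $u_n=z^2$ or $u_n=nz^2$.

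If $u_n=z^2$, then $yX^2-(y-1)z^2=1$ with $X=y^{(n-1)/2}$ even. But Lemma \ref{lem:pell} shows that $X$ is odd.

So $u_n=nz^2$. Then $y\equiv1\pmod n$, and $u_j\equiv j\pmod n$ for all $j$. Note that $u_{i+j}\equiv u_i\pmod{u_j}$. In particular, for $0<j<n$ the numbers $u_j$ and $u_n$ are coprime, and $(u_n/u_j)=(n/u_j)$ as Jacobi symbols.

If $4\mid y$, then $u_j\equiv1\pmod4$ for all $j\geq1$. Quadratic reciprocity and the Euclidean algorithm on the indices give $(u_n/u_j)=1$. So $(j/n)=(u_j/n)=(n/u_j)=1$ for all $0<j<n$, which is absurd.

If $y\equiv2\pmod4$, then $u_j\equiv3\pmod4$ for $j\geq2$, and so $n\equiv3\pmod4$. For any divisor $j\geq2$ of $n-1$ we have $u_n\equiv1\pmod{u_j}$, and therefore $(j/n)=-(n/u_j)=-1$. This cannot hold for all three of $j=2$, $(n-1)/2$ and $n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=3,4,5$, apply Proposition \ref{prop:small} and Theorem \ref{thm:b}, and restore the power of $7$ removed in Section \ref{sec:prelim}. This gives the stated list.

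Under either of the other hypotheses, regard $y^n$ as a $p$-th power; this does not change $k_0$. By Theorem \ref{thm:b} we are in case \eqref{eq:a}, and $3\mid m$ exactly when $k_0\equiv1\pmod3$. For $p=5$, Proposition \ref{prop:small} gives $k_0=0$, contrary to the hypothesis. For $p\geq7$ we contradict Theorem \ref{thm:a}, because $(-6/p)=-1$ for $p\equiv13,17,19,23\pmod{24}$ and $(-2/p)=-1$ for $p\equiv5,7,13,23\pmod{24}$.
\end{proof}

\end{document}
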